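# Letting the Seller Restrict the Offers: Optimal Gains from Trade with Correlated Values

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bilateral trade when the two values are arbitrarily correlated. For values in $\{0,\dots,n\}$, we prove that the best fraction of the first-best gains from trade that a Bayesian incentive-compatible mechanism can guarantee is $(e+o(1))/\ln n$.

The guarantee is achieved with ex-post individual rationality and strong budget balance, and it improves on the offering mechanisms by an asymptotic factor of $e$. The matching impossibility holds even with interim individual rationality and money burning. This answers an open question of Babaioff, Nisan and Shaulker.

The same method guarantees a $0.634$ fraction of the optimal welfare, passing the previous best bound of $1-1/e$ for correlated values. The welfare mechanism draws loosely on Dobzinski and Shaulker's idea of improving the buyer-offering mechanism by restricting the buyer's offers. In our version the seller chooses a soft restriction.

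## 1. Introduction

A seller values an item at $s\ge0$ and a buyer values it at $b\ge 0$. The values are private and are drawn from a known joint distribution. The first-best gains from trade are $\mathrm{FB}=\mathbb E(b-s)^+$, and the optimal welfare is $\mathrm{OPT}=\mathbb E\max\{s,b\}$.

We ask how much of these benchmarks can be guaranteed by a mechanism that is Bayesian incentive compatible (BIC), individually rational (IR), and either strongly or weakly budget balanced (SBB or WBB). Section 2 gives the definitions.

### Previous results

**Independent values.** The first best is generally unattainable [MS83]. A constant fraction of FB is attainable [DMSW22], and the optimal constant is $1/2$ [LQRW26]. For welfare, the buyer-offering mechanism with a reserve price guarantees $0.746$ [DS26], and the optimal constant over all BIC mechanisms is about $0.888$ [SBW26].

**Correlated values, gains from trade.** Dobzinski and Shaulker [DS24] asked whether BIC mechanisms can guarantee a constant fraction of FB. Babaioff, Nisan and Shaulker [BNS26] report, crediting unpublished work, that the answer is negative under SBB. I have not seen that argument, and I claim no priority for the qualitative SBB statement.

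They leave open the WBB case, in which the mechanism may burn money. It is the only unresolved entry in their table of constant-factor approximability.

On the positive side, the best guarantee I know of is elementary. For integer values with $b-s\le D$, buyer offering obtains $\mathrm{FB}/H_D$, where $H_D\sim\ln D$ is the harmonic number (Remark 5).

**Correlated values, welfare.** The best known guarantee is $1-1/e=0.6321\ldots$, achieved by buyer offering [DS24]. That paper shows that no deterministic mechanism in which one trader has a dominant strategy does better. It leaves open the power of general BIC mechanisms, and of randomized ones in particular.

### New results

**Theorem 1 (gains from trade).** Let $D\ge1$ be an integer.

**(a)** For every finitely supported distribution of integer values with $b-s\le D$, some BIC, ex-post IR, SBB mechanism has
$$\mathrm{GFT}\ \ge\ \frac{e}{\ln D+8}\,\mathrm{FB}.$$

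**(b)** For every integer $n>2D$ there is a distribution on $\{0,\dots,n\}^2$ with $b-s\le D$ and $\mathrm{FB}>0$ on which every BIC, interim IR, WBB mechanism has
$$\mathrm{GFT}\ \le\ \frac{n-D}{n-2D}\cdot\frac{e}{\ln(1+D/2)}\,\mathrm{FB}.$$

Letting $n\to\infty$ shows that the optimal guarantee in terms of $D$ is $e/(\ln D+O(1))$. In terms of the range of values we get the following.

**Corollary 2.** For $n\ge100$, the optimal worst-case ratio $\mathrm{GFT}/\mathrm{FB}$ of BIC mechanisms over distributions on $\{0,\dots,n\}^2$ lies between
$$\frac{e}{\ln n+8}\qquad\text{and}\qquad\frac{e}{\ln n-\ln\ln n-2}.$$
This holds for ex-post or interim IR, and for SBB or WBB.

So money burning does not give a constant approximation. It does not even change the leading constant.

**Theorem 3 (welfare).** Suppose the joint distribution has finite means and is absolutely continuous with respect to the product of its marginals. Then some BIC, ex-post IR, SBB mechanism has welfare at least $0.634\cdot\mathrm{OPT}$.

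The absolute continuity condition holds for every discrete distribution and every distribution with a joint density. It is used only for equilibrium existence. The numerical gain in Theorem 3 is small, but it shows that $1-1/e$ is not the limit for Bayesian mechanisms.

### The idea, and credits

Dobzinski and Shaulker [DS26] observe that buyer offering fails because the buyer offers too little. Their worst cases are equal-profit distributions, on which a higher offer would cost him almost nothing. They repair the mechanism by restricting the set of permitted offers with a reserve.

Under correlation, the right restriction depends on the realized values, so the designer cannot fix it in advance. Our welfare mechanism lets the seller choose a loose, fractional analogue of it. In both of our mechanisms, the buyer spreads weight over offers, the seller spreads weight over the prices she permits, and trade is favored where the two overlap.

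The danger is that the seller permits only high prices while the buyer offers only low ones. We design the rule so that, at every price between the two values, at least one trader can create more trade by adding weight there.

The equilibrium analysis is a local smoothness argument in the sense of Roughgarden and Schoppmann [RS15]. The deviations have density inversely proportional to the deviator's margin. They are dual to the equal-profit distributions of [DS26], and are familiar from Syrgkanis and Tardos [ST13].

The hard instance is a tilted distribution that is nearly equal-profit for both traders at once. Summing local incentive constraints under a density that depends only on a sum of signals is an idea from Brooks and Du [BD21].

## 2. Model

A direct mechanism maps reports $(s,b)$ to a trade probability $x(s,b)$, an expected payment $t_B(s,b)$ by the buyer, and an expected payment $t_S(s,b)$ to the seller. Mechanisms may be randomized and may depend on the distribution. The utilities relative to no trade are $bx-t_B$ and $t_S-sx$.

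- **BIC.** Conditional on a trader's own value, no misreport increases that trader's expected utility when the other is truthful. The mechanism is $\delta$-BIC if no misreport gains more than $\delta$. For non-discrete distributions, this is required for almost every true value and every misreport.
- **Interim IR.** Each trader's expected utility, conditional on his or her own value, is nonnegative.
- **WBB and SBB.** WBB means $t_B\ge t_S$ at every pair of reports, as in [BNS26]. SBB means equality.
- **Ex-post IR.** Truthful traders have nonnegative utility in every realization.

In every realization of our mechanisms, either nothing changes hands, or the buyer gets the item and pays the seller a price in $[s,b]$. They are therefore ex-post IR and SBB.

We write $\mathrm{GFT}=\mathbb E[(b-s)x]$, so the welfare is $\mathbb E s+\mathrm{GFT}$. Burned money is not subtracted from GFT, which only strengthens Theorem 1(b).

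## 3. Offering games with seller-chosen restrictions

Fix a finite set $P$ of positive prices, budgets $L_B,L_S>0$, and a small $\eta>0$. The buyer chooses offer weights $a$ and the seller simultaneously chooses permission weights $c$, from the sets
$$\mathcal A=\Big\{a\in\mathbb R_{\ge0}^P:\sum_p a_p\le L_B\Big\},\qquad \mathcal C=\Big\{c\in\mathbb R_{\ge0}^P:\sum_p c_p\le L_S\Big\}.$$
Together with the values, these determine the *schedules*
$$\alpha_p=\alpha_p(a,b)=(a_p+\eta)\mathbf 1[p\le b],\qquad \beta_p=\beta_p(c,s)=(c_p+\eta)\mathbf 1[p\ge s].$$

A *trading rule* specifies the probability $m_p(\alpha,\beta)\ge0$ of trade at price $p$. We require that

- $\sum_p m_p\le1$;
- $m_p=0$ whenever $\alpha_p\beta_p=0$;
- for fixed $(s,b)$, the vector $m$ is continuously differentiable in $(a,c)$.

This defines a Bayesian game with payoffs
$$u_B=\sum_p(b-p)m_p,\qquad u_S=\sum_p(p-s)m_p .$$

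The schedules depend on the true values, so we need a condition that controls misreports. Call the rule **$\delta$-safe** if the following holds for all buyer values $b,b'$, all $a\in\mathcal A$ and all seller schedules $\beta$. With $\tilde a_p=a_p\mathbf 1[p\le b']$,
$$\sum_p(b-p)\,m_p\big(\alpha(\tilde a,b),\beta\big)\ \ge\ \sum_p(b-p)\,m_p\big(\alpha(a,b'),\beta\big)-\delta. \tag{1}$$
We also require the symmetric inequality for the seller, with $\tilde c_p=c_p\mathbf 1[p\ge s']$.

The two schedules in (1) differ in a simple way. If $b<b'$, then $\alpha(\tilde a,b)$ is $\alpha(a,b')$ with the prices above $b$ deleted. If $b>b'$, it is $\alpha(a,b')$ with weight $\eta$ added at each price in $(b',b]$.

Given measurable *targets* $\hat a(b)\in\mathcal A$ and $\hat c(s)\in\mathcal C$, define the directional derivatives
$$\Delta_B=\nabla_a u_B\cdot(\hat a(b)-a),\qquad \Delta_S=\nabla_c u_S\cdot(\hat c(s)-c).$$

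**Lemma 4.** Let the distribution satisfy the hypotheses of Theorem 3, and let the trading rule be $\delta$-safe. Suppose there are constants $R_B,R_S\ge0$ and a measurable $\varphi\ge 0$ such that
$$u_B+u_S+R_B\Delta_B+R_S\Delta_S\ \ge\ \varphi(s,b) \tag{2}$$
for almost every $(s,b)$ and all $(a,c)$. Then some $\delta$-BIC, ex-post IR, SBB mechanism with prices in $P$ has $\mathrm{GFT}\ge\mathbb E\varphi$.

*Proof.* We use the existence theorem of Milgrom and Weber [MW85], in Balder's form [Bal88]. It states that a Bayesian game has an equilibrium in behavioral strategies if:

- the action sets are compact metric spaces;
- the payoffs are measurable, integrably bounded and continuous in the actions;
- the type distribution is absolutely continuous with respect to the product of its marginals.

Our game meets these conditions. Let $(\sigma_B,\sigma_S)$ be an equilibrium.

On reports $(s,b)$, the mechanism draws $a\sim\sigma_B(b)$ and $c\sim\sigma_S(s)$ independently. It then trades at price $p$ with probability $m_p(\alpha(a,b),\beta(c,s))$. Every trade has $s\le p\le b$, so the mechanism is ex-post IR and SBB.

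By (1), a buyer with value $b$ who reports $b'$ earns at most $\delta$ more than he would earn in the game by drawing $a\sim\sigma_B(b')$ and playing $\tilde a$. That deviation is not profitable in equilibrium. The same applies to the seller, so the mechanism is $\delta$-BIC.

For almost every $b$, the strategy $\sigma_B(b)$ is concentrated on maximizers of the buyer's interim payoff. Since $\mathcal A$ is convex, at a maximizer $a$ the derivative of that payoff in the direction $\hat a(b)-a$ is nonpositive.

The values affect $m$ only through finitely many indicator patterns, so the gradient of $m$ is uniformly bounded. We may therefore differentiate under the expectation, which gives $\mathbb E\Delta_B\le0$. Likewise $\mathbb E\Delta_S\le0$. Taking expectations in (2) yields $\mathrm{GFT}=\mathbb E[u_B+u_S]\ge\mathbb E\varphi$. ∎

## 4. The mechanism for gains from trade: proof of Theorem 1(a)

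Let all values lie in $\{0,\dots,n\}$, and let $P=\{\frac12,\frac32,\dots,n-\frac12\}$. If $d=b-s>0$, exactly $d$ prices lie between $s$ and $b$. Put
$$K=2+\ln D,\qquad \gamma=\frac{e}{K+2e}.$$
Since $2+2e<8$, we can fix $L\ge1$ so large that
$$\frac{L}{L+1}\,2^{-1/L}\,\gamma\ \ge\ \frac{e}{\ln D+8}. \tag{3}$$
Set $L_B=L_S=L$.

### The trading rule

An offer counts only to the extent that the seller permits it. We measure this by a smoothed minimum:
$$\Psi(\alpha,\beta)=(\alpha^{-L}+\beta^{-L})^{-1/L}\quad\text{for }\alpha,\beta>0,$$
with $\Psi=0$ if $\alpha\beta=0$. Clearly $\Psi\le\min\{\alpha,\beta\}$.

With $y=\alpha^{-L}/(\alpha^{-L}+\beta^{-L})$, the partial derivatives are $\Psi_\alpha=y^{1+1/L}$ and $\Psi_\beta=(1-y)^{1+1/L}$. Hence, on the positive quadrant,
$$0\le\Psi_\alpha,\Psi_\beta\le1,\qquad \Psi_\alpha+\Psi_\beta\ge2^{-1/L},\qquad \alpha\Psi_\alpha+\beta\Psi_\beta=\Psi. \tag{4}$$

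Let $\psi_p=\Psi(\alpha_p,\beta_p)$, and let $N=\sum_p\psi_p$ be the total matched weight. The trading rule is
$$m_p=h(N)\,\psi_p,\qquad\text{where}\qquad h(N)=\gamma\Big(Ke^{-N}+2\int_0^1e^{-Nt}\,dt\Big).$$

The function $h$ is smooth and positive. For all $N\ge0$ it satisfies
$$Nh(N)\le1,\qquad -h\le h'\le0,\qquad N(h+h')+\frac hK\ge\gamma. \tag{5}$$

For the first claim, $Nh=\gamma\big(KNe^{-N}+2(1-e^{-N})\big)\le\gamma(K/e+2)=1$. In particular, $\sum_p m_p\le 1$.

For the second, $h$ is decreasing and $h+h'=2\gamma\int_0^1(1-t)e^{-Nt}dt\ge0$.

For the third, integration by parts and convexity of $t\mapsto e^{-Nt}$ give
$$N(h+h')=2\gamma\Big(1-\int_0^1e^{-Nt}dt\Big)\ge2\gamma\Big(1-\frac{1+e^{-N}}2\Big)=\gamma(1-e^{-N}).$$
Adding $h/K\ge\gamma e^{-N}$ proves the claim.

### The rule is $n^2\eta$-safe

The buyer's payoff is $h(N)\sum_p(b-p)\psi_p$.

Deleting the prices above $b$ removes nonpositive terms from the sum and leaves a nonnegative sum. It also weakly lowers $N$, and so weakly raises $h(N)$. Thus the payoff does not fall.

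Now consider adding weight $\eta$ at the prices in $(b',b]$. The sum is nonnegative and does not decrease, while $N$ rises by at most $n\eta$. Since $h'\ge-h$, the buyer keeps at least a fraction $e^{-n\eta}\ge1-n\eta$ of his payoff. That payoff is at most $n$, so he loses at most $n^2\eta$.

The argument for the seller is symmetric.

### The local inequality

For $p\in P$ define
$$k_p=\frac{\mathbf 1[0<b-p<D]}{K(b-p)},\qquad k'_p=\frac{\mathbf 1[0<p-s<D]}{K(p-s)}.$$
By convexity of $1/x$, we have $\sum_{j=1}^D\frac1{j-1/2}\le2+\int_1^D\frac{dx}x=K$. So each of $k$ and $k'$ has total weight at most $1$, and $\hat a(b)=Lk$ and $\hat c(s)=Lk'$ are valid targets.

Fix $(s,b)$ in the support and arbitrary actions $(a,c)$. If $d=b-s\le0$, then $u_B,u_S,\Delta_B,\Delta_S$ all vanish. So assume $1\le d\le D$.

Below, sums range over the $d$ prices in $(s,b)$, and the derivatives of $\Psi$ are evaluated at $(\alpha_p,\beta_p)$. Put
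$$X_B=\sum(b-p)\psi_p,\qquad X_S=\sum(p-s)\psi_p.$$
Both are nonnegative. Also $X_B+X_S=dN$, $u_B=hX_B$ and $u_S=hX_S$. By the chain rule,
$$\frac{\Delta_B}{L}=h\sum(b-p)\Psi_\alpha\Big(k_p-\frac{a_p}L\Big)+h'X_B\sum\Psi_\alpha\Big(k_p-\frac{a_p}L\Big).$$

In the first sum, $(b-p)k_p=1/K$, and $a_p\Psi_\alpha\le\psi_p$ by (4). The second sum is at most $\sum k_p\le1$, and its coefficient $h'X_B$ is nonpositive. Therefore
$$\frac{\Delta_B}L\ \ge\ \frac hK\sum\Psi_\alpha-\frac{u_B}L+h'X_B .$$
Symmetrically,
$$\frac{\Delta_S}L\ \ge\ \frac hK\sum\Psi_\beta-\frac{u_S}L+h'X_S .$$

Add these two inequalities. Using $u_B+u_S=h\,dN$, and then (4) and (5), we get
$$\Big(1+\frac1L\Big)(u_B+u_S)+\frac{\Delta_B+\Delta_S}L\ \ge\ d\Big(2^{-1/L}\frac hK+N(h+h')\Big)\ \ge\ 2^{-1/L}\gamma\,d .$$
After dividing by $1+1/L$ and applying (3), this is (2) with
$$R_B=R_S=\frac1{L+1},\qquad \varphi=\frac{e}{\ln D+8}(b-s)^+.$$

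### Exact incentive compatibility

For each $\eta>0$, Lemma 4 gives an $n^2\eta$-BIC mechanism with the required GFT. Such a mechanism is a finite array of trade probabilities, indexed by the two reports and a price between them.

These arrays lie in a compact set that does not depend on $\eta$. GFT and the gain from each misreport are linear in the array. So any limit point as $\eta\to0$ is exactly BIC, is ex-post IR and SBB, and has the required GFT. ∎

**Remark 5 (comparison with offering mechanisms).** Suppose the buyer offers $b-j$ with probability $1/(jH_D)$, for $j=1,\dots,D$. He earns $(b-s)^+/H_D$, so buyer offering obtains at least $\mathrm{FB}/H_D$.

This bound is tight for buyer offering, for seller offering, and for any mixture of the two. Let $s$ be uniform on $\{0,\dots,n\}$. Let $d=b-s\in\{1,\dots,D\}$ be independent of $s$, with $\Pr[d\ge j]=(1-\xi)/j+\xi$.

Then $j\Pr[d\ge j]$ is strictly increasing in $j$. Hence every seller type, and all but $O(D)$ buyer types, demand the margin $D$ when proposing. As $n\to\infty$ and then $\xi\to0$, we get $\mathrm{GFT}\to1$ and $\mathrm{FB}\to H_D$.

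## 5. The impossibility: proof of Theorem 1(b)

### The distribution

Define $g:\mathbb Z\to\mathbb R_{\ge0}$ by
$$g(d)=\begin{cases}\dfrac12,& d\le0,\\[2mm] \dfrac{(1+1/D)^{d-1}}{d(d+1)},&1\le d\le D,\\[2mm] 0,&d>D.\end{cases}$$
This function is nonincreasing. Indeed $g(1)=\frac12$, and $g(d+1)/g(d)=(d+d/D)/(d+2)<1$ for $1\le d<D$.

Let $\mathcal R=\{0,\dots,n-D\}\times\{D,\dots,n\}$. Give $(s,b)\in\mathcal R$ probability $g(b-s)/Z$, where $Z$ is the normalizing constant. Every row and column of $\mathcal R$ contains a point with $b-s=D$, so every type has positive probability.

### Summing the constraints

Fix a BIC, interim IR, WBB mechanism, and write $u_B(s,b)$ and $u_S(s,b)$ for the truthful utilities. A buyer with value $b>D$ does not gain by reporting $b-1$:
$$\sum_sg(b-s)\,u_B(s,b)\ \ge\ \sum_sg(b-s)\big(u_B(s,b-1)+x(s,b-1)\big).$$
For $b=D$, the left side is nonnegative by interim IR. Sum over $b$ and shift the index on the right. Writing $d=b-s$, we get
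$$\sum_{\mathcal R}g(d)\,u_B\ \ge\ \sum_{\mathcal R}g(d+1)\,(u_B+x). \tag{6}$$
The terms with $b=n$ may be included on the right, because there $d\ge D$ and $g(d+1)=0$.

Similarly, a seller with value $s<n-D$ does not gain by reporting $s+1$, and the seller with value $n-D$ satisfies interim IR. This gives
$$\sum_{\mathcal R}g(d)\,u_S\ \ge\ \sum_{\mathcal R}g(d+1)\,(u_S+x). \tag{7}$$
Here the terms with $s=0$ on the right vanish for the same reason.

Adding (6) and (7),
$$\sum_{\mathcal R}\big(g(d)-g(d+1)\big)(u_B+u_S)\ \ge\ 2\sum_{\mathcal R}g(d+1)\,x .$$
The two utilities carry the same weight, so transfers between the traders cancel. That weight is nonnegative, so burning money cannot help. Precisely, WBB gives $u_B+u_S\le d\,x$ at every point, and hence
$$\sum_{\mathcal R}x\cdot\big(d\,g(d)-(d+2)\,g(d+1)\big)\ \ge\ 0. \tag{8}$$

### Bounding the gains

Add $D$ times the left side of (8) to $Z\cdot\mathrm{GFT}=\sum_{\mathcal R}x\,d\,g(d)$. This gives
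$$Z\cdot \mathrm{GFT}\ \le\ \sum_{\mathcal R}x\cdot w(d),\qquad w(d)=(D+1)\,d\,g(d)-D(d+2)\,g(d+1).$$
Substituting the definition of $g$ gives three cases.

- For $d\le0$, we have $w(d)=(d-2D)/2<0$.
- For $1\le d<D$ and for $d>D$, we have $w(d)=0$.
- For $d=D$, we have $w(D)=(1+1/D)^{D-1}<e$.

For $1\le d\le D$, exactly $n-2D+d+1$ points of $\mathcal R$ have $b-s=d$. Therefore
$$Z\cdot\mathrm{GFT}\le e\,(n-D+1)$$
and
$$Z\cdot\mathrm{FB}\ \ge\ (n-2D+2)\sum_{d=1}^D\frac1{d+1}\ \ge\ (n-2D+2)\ln\Big(1+\frac D2\Big).$$
Since $\frac{n-D+1}{n-2D+2}\le\frac{n-D}{n-2D}$, the theorem follows. ∎

### Proof of Corollary 2

The lower bound is Theorem 1(a) with $D=n$.

For the upper bound, let $\ell=\ln n$ and $D=\lfloor n/\ell\rfloor$, so that $n>2D$. Then
$$\frac{n-2D}{n-D}\,\ln\Big(1+\frac D2\Big)\ \ge\ \Big(1-\frac1{\ell-1}\Big)(\ell-\ln\ell-\ln2)\ \ge\ \ell-\ln\ell-2\ >\ 0 .$$
Now apply Theorem 1(b).

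The lower bound is achieved under the strongest combination of requirements, and the upper bound holds under the weakest. So both hold for all four combinations. ∎

## 6. Welfare beyond $1-1/e$: proof of Theorem 3

Here the restriction is soft. Every offer that the seller can accept is executed with probability equal to its weight. A small additional probability of trade is reserved for offers at prices the seller has named. A buyer who offers too little forfeits it.

### The trading rule

Fix $\theta>1$ close to $1$ and a large integer $J$. The grid points $\theta^j$ with $|j|\le J$ cut $[\theta^{-J},\theta^J]$ into cells. Let $P$ be the set of cell midpoints, and let $I_p$ be the cell with midpoint $p$. Set
$$\varepsilon=0.027,\qquad L_B=0.9925,\qquad L_S=0.007,\qquad \eta=\frac{0.0005}{2|P|}.$$

For $\alpha,\beta>0$ define
$$\Phi(\alpha,\beta)=\begin{cases}\beta,&\beta\le\varepsilon\alpha,\\[1mm] \varepsilon\alpha\Big(1+\ln\dfrac{\beta}{\varepsilon\alpha}\Big),&\beta\ge\varepsilon\alpha.\end{cases}$$
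This function is continuously differentiable. With $y=\max\{0,\ln(\beta/(\varepsilon\alpha))\}$, it satisfies
$$\Phi_\alpha=\varepsilon y,\qquad\Phi_\beta=e^{-y},\qquad\Phi\le\beta,\qquad\alpha\Phi_\alpha\le\Phi,\qquad\beta\Phi_\beta\le\varepsilon\alpha. \tag{9}$$

The trading rule is
$$m_p=\alpha_p+\Phi(\alpha_p,\beta_p)\ \text{ if }\alpha_p\beta_p>0,\qquad m_p=0\ \text{ otherwise.}$$
It is feasible, because $\sum_pm_p\le\sum_p(\alpha_p+\beta_p)\le L_B+L_S+2|P|\eta=1$.

It is also $0$-safe, because each $m_p$ depends only on $(\alpha_p,\beta_p)$. Deleting a trader's unprofitable prices removes nonpositive terms from that trader's payoff, and activating profitable prices adds nonnegative terms.

### The targets

Let $\rho=0.6341$. Define
$$A(t)=\begin{cases}1.195,&0\le t\le\rho/5,\\ 0.945,&\rho/5<t\le\rho/1.1,\\ 1,&\rho/1.1<t\le\rho,\\ 0,&t>\rho,\end{cases}\qquad\qquad C(t)=0.07\cdot\mathbf 1[1.1\le t\le5].$$
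We need three facts about these functions.

**Fact 1.** Let $G(z)$ be $0.05$ times the length of $[1.1z,5z]\cap[0,\rho]$. For $0\le z\le\rho$,
$$\int_z^\rho A(t)\,dt+G(z)=\rho-z. \tag{10}$$

Indeed, on the three pieces of $[0,\rho]$, the function $G$ equals $0.195z$, then $0.05(\rho-1.1z)$, then $0$. So $A=1+G'$ almost everywhere on $[0,\rho]$, and $G(\rho)=0$.

**Fact 2.** For every $y\ge0$,
$$0.945\,\varepsilon y+0.07\,e^{-y}\ \ge\ 0.05. \tag{11}$$

Indeed, $0.07>0.945\,\varepsilon e$. So the left side is at least $0.945\,\varepsilon(y+e^{1-y})\ge2\cdot0.945\,\varepsilon>0.05$.

**Fact 3.** We have
$$\int_0^\rho\frac{A(t)}{1-t}\,dt<0.9921,\qquad \varepsilon\int_{1.1}^5\frac{C(t)}{t-1}\,dt=0.00189\ln40<0.00698. \tag{12}$$

To check the first bound, put $\lambda(t)=-\ln(1-t)$. The integral equals
$$0.25\,\lambda(\rho/5)-0.055\,\lambda(\rho/1.1)+\lambda(\rho).$$
The bound follows from $\lambda(\rho/5)<0.1357$, $\lambda(\rho/1.1)>0.859$ and $\lambda(\rho)<1.0054$.

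Let $\bar b$ be the largest grid point at most $b$, or $0$ if there is none. Let $\bar s$ be the smallest grid point at least $s$, or $+\infty$ if there is none. Define
$$\hat a_p(b)=\frac1{\bar b-p}\int_{I_p}A(q/\bar b)\,dq\quad\text{for }p<\bar b,$$
$$\hat c_p(s)=\frac{\varepsilon}{p-\bar s}\int_{I_p}C(q/\bar s)\,dq\quad\text{for }p>\bar s,$$
and set all other coordinates to zero.

We check that these targets respect the budgets. Every $q\in I_p$ satisfies $|p-q|\le(\theta-1)q$. Moreover, $q\le11(\bar b-q)$ wherever $A(q/\bar b)>0$, and $q\le11(q-\bar s)$ wherever $C(q/\bar s)>0$.

Put $\kappa=1-11(\theta-1)$. On these two sets we have, respectively, $\bar b-p\ge\kappa(\bar b-q)$ and $p-\bar s\ge\kappa(q-\bar s)$. By (12),
$$\sum_p\hat a_p\le0.9921/\kappa,\qquad\sum_p\hat c_p\le0.00698/\kappa.$$
So the targets are valid for all values and all $J$, once $\theta$ is close enough to $1$.

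### The local inequality

Fix the values and the actions. Sums below range over $p\in P\cap[s,b]$.

By (9), $a_p(1+\Phi_\alpha)\le m_p$ and $c_p\Phi_\beta\le\varepsilon m_p$. Hence
$$\Delta_B=\sum(b-p)(1+\Phi_\alpha)(\hat a_p-a_p)\ \ge\ \sum(b-p)(1+\Phi_\alpha)\,\hat a_p-u_B,$$
$$\frac{\Delta_S}\varepsilon=\frac1\varepsilon\sum(p-s)\Phi_\beta\,(\hat c_p-c_p)\ \ge\ \frac1\varepsilon\sum(p-s)\Phi_\beta\,\hat c_p-u_S .$$

Let $\Lambda=u_B+u_S+\Delta_B+\Delta_S/\varepsilon$. Every term in the two rightmost sums is nonnegative, so $\Lambda\ge0$.

Now suppose $\bar s<\rho\bar b$, and put $z=\bar s/\bar b$. Keep only the cells inside $[\bar s,\bar b]$, and use $b\ge\bar b$ and $s\le\bar s$. Writing $y_p$ for the value of $y$ at $(\alpha_p,\beta_p)$, we obtain
$$\Lambda\ \ge\sum_{I_p\subseteq[\bar s,\bar b]}\ \int_{I_p}\Big(A(q/\bar b)+A(q/\bar b)\,\varepsilon y_p+C(q/\bar s)\,e^{-y_p}\Big)\,dq .$$

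For $q\in[1.1\bar s,5\bar s]\cap[0,\rho\bar b]$, we have $A(q/\bar b)\ge0.945$ and $C(q/\bar s)=0.07$. By (11), the last two terms of the integrand then sum to at least $0.05$, whatever the actions are. Elsewhere they are nonnegative. By (10),
$$\Lambda\ \ge\ \bar b\Big(\int_z^\rho A(t)\,dt+G(z)\Big)=\rho\bar b-\bar s .$$

So (2) holds with $R_B=1$, $R_S=1/\varepsilon$ and $\varphi=(\rho\bar b-\bar s)^+$. Lemma 4 gives an exactly BIC, ex-post IR, SBB mechanism with welfare at least $\mathbb E[s+(\rho\bar b-\bar s)^+]$.

Finally, let $\theta\to1$ and $\theta^J\to\infty$. Then $\bar b\to b$ and $\bar s\to s$ pointwise. By Fatou's lemma, the limit inferior of the welfare bound is at least
$$\mathbb E\max\{s,\rho b\}\ \ge\ 0.6341\cdot\mathrm{OPT}.$$
Hence some finite grid gives welfare at least $0.634\cdot\mathrm{OPT}$. ∎

## 7. What remains open

Theorem 1 determines the guarantee for gains from trade up to lower-order terms. Theorem 3 does not determine the optimal welfare constant for correlated values. That constant now lies between $0.634$ and the independent-values bound of about $0.888$.

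Both mechanisms are randomized, and the proofs do not give deterministic mechanisms with the same guarantees. The equilibria are also obtained non-constructively. For an explicitly given finite distribution, however, the best BIC, ex-post IR, SBB mechanism solves a polynomial-size linear program, and our theorems bound its value.
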